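\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\oK{\mathring{\mathbb{K}}}
\newcommand\ff{\mathbf{f}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\pp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\cL{\mathcal{L}}
\newcommand\tL{\otimes^{\mathbf L}}
\newcommand\RG{\mathbf{R}\Gamma}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\fd{fd}
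\DeclareMathOperator\cd{cd}
\DeclareMathOperator\fldim{fl.dim}
\DeclareMathOperator\gldim{gl.dim}

\begin{document}

\title[Flat dimension of absolute integral closures]
{Flat dimension of absolute integral closures and perfect closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute integral closure of a $d$-dimensional affine domain over a
field~$k$ of characteristic~$p$ has flat dimension (weak global
dimension) exactly $2d-1$, unless $k$ is algebraic over~$\FF_p$, in which
case the value is $2d-2$ or $2d-1$.  The same holds for complete local
domains with perfect residue field~$k$.  The perfect closure of any
noetherian $\FF_p$-algebra of dimension $d \geq 1$ has flat dimension
between $d$ and~$2d$ and global dimension exactly one more, and the rings
attaining the maximum are characterized.  The proofs resolve the diagonal
by a colimit of Koszul complexes and identify the flat dimension of such
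a colimit with a local cohomological dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Overview}
This note determines the flat dimension of the absolute integral
closure~$R^+$ in positive characteristic, up to an ambiguity of one for
fields algebraic over~$\FF_p$.  Let $R$ be a domain of dimension
$d \geq 2$ that is finitely generated over a field~$k$, or is complete
local with perfect residue field~$k$.  If $k$ is not algebraic
over~$\FF_p$, then
\[
  \fldim R^+ = 2d-1,
\]
although the residue fields of~$R^+$ have flat dimension at most~$d$
(Theorem~\ref{t:plus}).  In the finitely generated case with $k$
countable, the global dimension is then~$2d$ (Corollary~\ref{c:plus}).
When $k$ is algebraic over~$\FF_p$ the result is only that $\fldim R^+$
is $2d-2$ or~$2d-1$.

The upper bound comes from perfect closures.  For every noetherian
$\FF_p$-algebra~$R$ of dimension~$d \geq 1$, the perfect
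closure~$R_\infty$ has flat dimension at most~$2d$.  Equality holds
exactly when two $d$-dimensional analytic branches meet in a single point
(Theorem~\ref{t:2d}).  The global dimension of~$R_\infty$ always exceeds
the flat dimension by one (Theorem~\ref{t:gl}).  For an affine ring over
an algebraically closed field that has a finite regular cover, the flat
dimension equals the local cohomological dimension of the diagonal
(Theorem~\ref{t:affine}).  All of this rests on a formula for the flat
dimension of a perfect quotient (Theorem~\ref{t:fd=cd}).

\subsection*{Background}
Aberbach and Hochster proved that in a perfect ring, the quotient by the
radical of an $r$-generated ideal has flat dimension at most~$r$
\cite[Theorem~3.1]{AH}.  The residue fields of $R_\infty$ and~$R^+$
therefore have flat dimension at most~$d$.  Over a coherent local ring
the residue field controls all modules.  However, the same paper shows
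that $R^+$ is rarely coherent, so the flat dimension of the ring itself
was left undetermined.

Later work established finiteness.  Asgharzadeh studied the question in
\cite{As10}.  Bhatt and Scholze proved that perfect closures of affine
algebras over perfect fields have finite global dimension
\cite[Remark~11.6]{BS}, and the estimate $2d+1$ is attributed there to
Gabber.  Asgharzadeh then showed that modules over~$R^+$ have finite flat
dimension and computed the dimensions of a number of perfect rings
\cite{As}.  Recently he bounded the flat dimension of~$R_\infty$ by the
embedding dimension for every noetherian local ring, by descent from the
completion \cite[Section~8]{As26}.

The inequalities $\fldim R_\infty \leq 2d$ and
$\gldim R_\infty \leq 2d+1$ should thus be regarded as Gabber's, extended
here to all noetherian rings.  The contribution of this note is the exact
values.  To my knowledge the value for~$R^+$ was not known for any
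$d \geq 3$, and the equalities in Theorems~\ref{t:fd=cd},
\ref{t:affine}, \ref{t:2d}, and~\ref{t:gl} are new beyond special cases.

\subsection*{Methods}
The strategy is taken from Geist and Miller's work on real-exponent
polynomial rings~\cite{GM}.  They form a colimit of Koszul complexes on
the binomials $x_i^\varepsilon - y_i^\varepsilon$ to resolve the diagonal,
use it to resolve every module, and pay one extra step to replace
countable colimits by projectives.  Transition maps in such a system
exist only when one binomial divides another, which restricts the
exponents.  For $\varepsilon = p^{-e}$ in characteristic~$p$ the
binomials are powers of each other, and the construction makes sense over
singular rings as well.  Only this method is borrowed; no statement
of~\cite{GM} is assumed.

Over a singular ring the colimit has too many generators for its length
to be informative.  The new point is that the same system of Koszul
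complexes, run backward and dualized, computes local cohomology, while
Frobenius shifts the system by one step.  Flat dimension therefore equals
cohomological dimension.  (Comparing the two by Frobenius goes back to
Peskine and Szpiro~\cite{PS}.)  Applying the Hartshorne--Lichtenbaum
theorem to the diagonal, as in proofs of connectedness theorems, then
lowers $2d$ to~$2d-1$.

The matching lower bound is a depth computation in the spirit of
Auslander's depth formula.  It uses a divisor class of infinite order
coming from an elliptic curve, a type of example already used to disprove
coherence in~\cite{AH}.

\subsection*{Motivations}
Finiteness of flat dimension is what lets perfect rings stand in for
regular rings, for instance in the regularity criteria of~\cite{BIM}.
The results here show how far the analogy goes.  The excess
$\fldim R_\infty - d$ takes every value from $0$ to~$d$, and it reflects
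phenomena that are impossible in regular rings, such as two divisors
meeting in a single point.  Passing to~$R^+$ repairs the failure of the
Cohen--Macaulay property~\cite{HH}, but it leaves this excess nearly as
large as possible.

\subsection*{Notation}
Rings are commutative $\FF_p$-algebras.  The perfect closure~$R_\infty$
is the colimit of~$R$ along Frobenius.  For a domain~$R$, the ring~$R^+$
is its integral closure in an algebraic closure of its fraction field.
Write $\fd_A M$ for the flat dimension of a module and $\fldim A$ for the
supremum over all modules.

Local cohomology is computed by the \v Cech complex, and $\cd(I,A)$ is the
largest~$i$ such that $H^i_I(M) \neq 0$ for some $A$-module~$M$.  Degrees
of complexes are homological.  If $(R,\mm)$ is noetherian local, an
$R_\infty$-module is \emph{$\mm$-torsion} if each element is killed by a
power of~$\mm$.

\section{Flat dimension of perfect quotients}

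\begin{defn}
Let $\ff = f_1,\dots,f_r$ lie in a perfect ring~$A$.  For
$e \in \mathbb{Z}$ let $\KK_e(\ff)$ be the Koszul complex on
$f_1^{1/p^e},\dots,f_r^{1/p^e}$.  When $r = 1$, define
$\KK_e(f) \to \KK_{e+1}(f)$ to be the identity in degree~$0$ and
multiplication by $f^{1/p^e - 1/p^{e+1}}$ in degree~$1$.  For general~$r$
take the tensor product of these maps.  The \emph{open Koszul complex} is
$\oK(\ff) = \varinjlim_{e \to \infty} \KK_e(\ff)$.
\end{defn}

The next lemma is known \cite[Theorem~3.1]{AH}, \cite[Lemma~3.16]{BS}.

\begin{lemma}\label{l:open}
Let $A$ be a perfect ring.
\begin{enumerate}
\item
The elements $f_i^{1/p^e}$ generate $\sqrt{\langle\ff\rangle}$, and
$\oK(\ff)$ is a flat resolution of $A/\sqrt{\langle\ff\rangle}$.
\item
If $I$ is a radical ideal and $B$ is a perfect $A$-algebra, then $IB$ is
radical and $A/I \tL_A B \simeq B/IB$.
\item
If $I$ is radical and $M,N$ are $A/I$-modules, then
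$M \tL_A N \simeq M \tL_{A/I} N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal generated by the roots is closed under $p$th roots, hence
radical.  The terms of~$\oK(\ff)$ are filtered colimits of free modules.
If $af^{1/p^e} = 0$, then $af^{1/p^{e+1}} = 0$ because $A$ is reduced, so
$a$ dies under the transition map.  This proves~(1) for $r = 1$.

The construction commutes with base change to perfect algebras, and
$A/\sqrt{\langle f_1\rangle}$ is perfect.  Induction on~$r$ gives~(1),
and base change gives~(2) for $I = \sqrt{\langle\ff\rangle}$.  Every
radical ideal is a filtered union of such ideals, so (2) holds in
general.  Part~(3) follows from~(2) with $B = A/I$.
\end{proof}

\begin{thm}\label{t:fd=cd}
If $I$ is a finitely generated ideal in a perfect ring~$A$, then
\[
  \fd_A\bigl(A/\sqrt I\,\bigr) = \cd(I,A).
\]
\end{thm}
\begin{proof}
Write $I = \langle\ff\rangle$, $\KK_e = \KK_e(\ff)$, and
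$\KK_e^* = \Hom_A(\KK_e,A)$.  Then
\[
  \Tor_i^A(A/\sqrt I,M) = \varinjlim_{e \to \infty} H_i(\KK_e \otimes M),
  \qquad
  H^i_I(M) = \varinjlim_{e \to -\infty} H^i(\KK_e^* \otimes M).
\]
Fix~$i$, and for $h \geq 0$ consider two conditions.
\begin{itemize}
\item[($a_h$)]
$H_i(\KK_e \otimes M) \to H_i(\KK_{e+h} \otimes M)$ vanishes for all~$M$.
\item[($b_h$)]
$H^i(\KK_{e+h}^* \otimes M) \to H^i(\KK_e^* \otimes M)$ vanishes for
all~$M$.
\end{itemize}
Frobenius is an automorphism of~$A$ that shifts the system by one step,
so neither condition depends on~$e$.  The faithfully exact functor
$D = \Hom_{\mathbb Z}(-,\mathbb{Q}/\mathbb{Z})$ turns either map for~$M$
into the other map for~$DM$.  Hence ($a_h$) and ($b_h$) are equivalent.

If ($a_h$) holds for some~$h$, then $\Tor_i^A(A/\sqrt I,-) = 0$.
Conversely, suppose this functor vanishes.  Let $\partial$ be the
differential of~$\KK_0$ leaving degree~$i$, and set
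$U = \coker \partial^*$.  The degree~$i$ cycles of $\KK_0 \otimes M$ are
naturally $\Hom_A(U,M)$, so every cycle is the image of one universal
cycle in $\KK_0 \otimes U$.  That cycle becomes a boundary in
$\KK_h \otimes U$ for some~$h$, and then ($a_h$) holds by naturality.

The same argument shows that $H^i_I(-) = 0$ if and only if ($b_h$) holds
for some~$h$.  So the two functors vanish for the same values of~$i$.
\end{proof}

Recall Gruson's theorem in the following form \cite[Theorem~2.2]{DNT}.
If $R$ is noetherian and $M$ is a finitely generated module with full
support, then $H^c_I(M) \neq 0$ for $c = \cd(I,R)$.

\begin{cor}\label{c:noeth}
If $I$ is a proper ideal in a noetherian ring~$R$, then
$R_\infty/\sqrt{IR_\infty}$ has flat dimension $\cd(I,R)$
over~$R_\infty$.  In particular, if $R$ is local of dimension~$d$, the
residue field of~$R_\infty$ has flat dimension~$d$.
\end{cor}
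\begin{proof}
Set $c = \cd(I,R)$.  By Theorem~\ref{t:fd=cd} it is enough to find an
$R_\infty$-module on which $H^c_I$ does not vanish.  Localizing,
completing, and using a prime filtration produces an $R$-algebra
$(S,\nn)$ that is a complete local domain with $H^c_I(S) \neq 0$.

Let $x_1,\dots,x_s$ be a system of parameters of~$S$.  The Frobenius
images of the class $[1/x_1 \cdots x_s]$ generate $H^s_\nn(S) \neq 0$, so
none of them vanishes.  Hence $H^s_\nn(S_\infty) \neq 0$.  Local duality
gives a nonzero map from $S_\infty$ to the canonical module of~$S$.  Its
image is finitely generated with full support.  Gruson's theorem and
right exactness of~$H^c_I$ yield $H^c_I(S_\infty) \neq 0$.
\end{proof}

\begin{lemma}\label{l:two}
Let $A$ be a perfect local ring with residue field~$k$, and let $I_1,I_2$
be radical ideals whose sum is the maximal ideal.  If $M_j$ is a module
over $A_j = A/I_j$ for $j = 1,2$, then
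\[
  M_1 \tL_A M_2 \simeq (M_1 \tL_{A_1} k) \otimes_k (k \tL_{A_2} M_2).
\]
\end{lemma}
\begin{proof}
The left side is $M_1 \tL_{A_1} (A_1 \tL_A A_2) \tL_{A_2} M_2$, and
$A_1 \tL_A A_2 \simeq k$ by Lemma~\ref{l:open}(2).
\end{proof}

\section{Flat dimension \texorpdfstring{$2d$}{2d}}

For elements $x_1,\dots,x_r$ of a $k$-algebra, write $x_i$ and~$y_i$ for
the operators $x_i \otimes 1$ and $1 \otimes x_i$ on a tensor product
$M \otimes_k N$ of modules.

\begin{lemma}\label{l:diag}
Let $k$ be a perfect field and let $M,N$ be $R_\infty$-modules.  Assume
that either
\begin{enumerate}
\item
$R$ is generated as a $k$-algebra by $x_1,\dots,x_r$; or
\item
$R$ is a complete local $k$-algebra with residue field~$k$ and maximal
ideal $\mm = \langle x_1,\dots,x_r\rangle$, and $M,N$ are $\mm$-torsion.
\end{enumerate}
Then $\Tor_i^{R_\infty}(M,N) \cong
H_i\bigl(\oK(\xx-\yy) \otimes (M \otimes_k N)\bigr)$ for all~$i$.
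\end{lemma}
\begin{proof}
Let $B = k[X_1,\dots,X_r]_\infty$ act through $X_i \mapsto x_i$.  By
Lemma~\ref{l:open}(1), the complex $\oK(\xx-\yy)$ is a flat resolution
of~$B$ over $B \otimes_k B$.  The displayed homology is therefore
$\Tor^B_i(M,N)$.

In case~(1), $R_\infty$ is a quotient of~$B$ by a radical ideal, and
Lemma~\ref{l:open}(3) applies.  In case~(2), the ring
$B' = k[[X_1,\dots,X_r]]_\infty$ is flat over~$B$ and
$B' \otimes_B M = M$, so $\Tor^B_i(M,N) = \Tor^{B'}_i(M,N)$.  Now apply
Lemma~\ref{l:open}(3) to the surjection $B' \to R_\infty$.
\end{proof}

\begin{thm}\label{t:affine}
Let $R$ be finitely generated over an algebraically closed field~$k$, and
let $\Delta$ be the kernel of $R \otimes_k R \to R$.  Then
\[
  \fldim R_\infty \leq \cd(\Delta, R \otimes_k R).
\]
Equality holds if $R$ has a module-finite extension~$P$ that is regular.
\end{thm}
\begin{proof}
Lemma~\ref{l:diag} identifies $\Tor_i^{R_\infty}(M,N)$ with
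$\Tor_i^{(R \otimes R)_\infty}(R_\infty, M \otimes_k N)$.  The inequality
follows from Corollary~\ref{c:noeth}.

Set $c = \cd(\Delta, R \otimes R)$ and suppose $P$ exists.  By Gruson's
theorem, $H^c_\Delta(T) \neq 0$ for the localization $(T,\nn)$ of
$P \otimes_k P$ at some pair $(\nn_1,\nn_2)$ of maximal ideals.  The
ring~$T$ is regular, say of dimension~$t$.  Put
$Z = (T/\Delta T)_\infty$.

Lyubeznik proved that $H^{t-i}_\Delta(T) = 0$ if and only if Frobenius is
nilpotent on $H^i_\nn(T/\Delta T)$, which is to say $H^i_\nn(Z) = 0$
\cite[Theorem~1.1]{Ly}.  So $t-c$ is the least~$i$ with
$H^i_\nn(Z) \neq 0$.  Consequently the Koszul homology
$H_c(\mathbf u,\mathbf v;Z)$ is nonzero, where $\mathbf u$ and~$\mathbf v$
are regular systems of parameters of $P_{\nn_1}$ and~$P_{\nn_2}$.

Take $M = (P_{\nn_1})_\infty/\langle\mathbf u\rangle$ and
$N = (P_{\nn_2})_\infty/\langle\mathbf v\rangle$.  Then
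$M \otimes_k N = T_\infty/\langle\mathbf u,\mathbf v\rangle$, and
$\mathbf u,\mathbf v$ is a regular sequence on~$T_\infty$ by Kunz's
theorem.  Lemmas~\ref{l:diag} and~\ref{l:open}(1) give
\[
  \Tor_c^{R_\infty}(M,N) \cong \Tor_c^{T_\infty}(Z, M \otimes_k N)
  \cong H_c(\mathbf u,\mathbf v;Z) \neq 0. \qedhere
\]
\end{proof}

\begin{example}\label{e:veronese}
Fix $\ell > 1$ prime to~$p$ and $2 \leq s \leq d$.  Let $R$ be the ring of
invariants of $P = k[u_1,\dots,u_s,z_1,\dots,z_{d-s}]$ under the $\ell$th
roots of unity, which scale the~$u_i$ and fix the~$z_j$.  The zero set
of~$\Delta$ in $\Spec(P \otimes P)$ consists of $\ell$ linear spaces of
dimension~$d$, any two meeting in the same space of dimension~$d-s$.  The
perfect closure~$Z$ of its coordinate ring fits into an exact sequence
\[
  0 \to Z \to P_\infty^{\,\ell} \to k[\mathbf z]_\infty^{\,\ell-1} \to 0.
\]
The lowest local cohomology of~$Z$ at a closed point thus occurs in
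degree $d-s+1$, and $\fldim R_\infty = d+s-1$.  Together with the
polynomial ring, these normal toric rings realize every value from $d$
to~$2d-1$.
\end{example}

Arbitrary noetherian rings are handled by reducing to torsion modules.

\begin{lemma}\label{l:torsion}
Let $R$ be noetherian and fix~$n$.  Suppose that for every prime~$\pp$,
the modules $\Tor_i^{(R_\pp)_\infty}(M,N)$ vanish whenever $i > n$ and
$M,N$ are $\pp$-torsion.  Then $\fldim R_\infty \leq n$.
\end{lemma}
\begin{proof}
Suppose $C = M \tL_{R_\infty} N$ has homology above degree~$n$.  Localize
at a prime~$\pp$ that is minimal in the union of the supports of the
$H_i(C)$ for $i > n$.  These modules become $\pp$-torsion and are not all
zero.  Since $\RG_\pp$ does not raise homological degree, it follows that
$H_i(\RG_\pp C) \cong H_i(C)$ for $i > n$.

On the other hand, $\RG_\pp C \simeq \RG_\pp M \tL \RG_\pp N$.  Both
factors are bounded, with $\pp$-torsion homology in degrees~$\leq 0$.  By
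hypothesis their derived tensor product has no homology above degree~$n$,
a contradiction.
\end{proof}

\begin{defn}
For a noetherian local ring~$R$ of dimension~$d \geq 1$, choose a
coefficient field~$k$ of the completion and set
$\widetilde R = \widehat R \mathbin{\widehat\otimes}_k \bar k$.  Call $R$
\emph{pinched} if $\widetilde R$ has minimal primes $\pp_1,\pp_2$ with
$\dim \widetilde R/\pp_1 = \dim \widetilde R/\pp_2 = d$ and
$\dim \widetilde R/(\pp_1+\pp_2) = 0$.
\end{defn}

\begin{thm}\label{t:2d}
If $R$ is noetherian of finite dimension $d \geq 1$, then
$d \leq \fldim R_\infty \leq 2d$.  The value is~$2d$ if and only if
$R_\pp$ is pinched for some prime~$\pp$ of height~$d$.
\end{thm}
\begin{proof}
Corollary~\ref{c:noeth} gives the lower bound.  For the upper bounds, by
Lemma~\ref{l:torsion} it suffices to treat $\mm$-torsion modules when
$(R,\mm)$ is local of dimension $h \leq d$.  The case $h = 0$ is trivial.
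Write $A = R_\infty$ and $\widetilde A = \widetilde R_\infty$.  The local
map $A \to \widetilde A$ is a filtered colimit of flat maps, so it is
faithfully flat.  Base change along it preserves $\mm$-torsion modules.
It is therefore enough to bound $\Tor$ over~$\widetilde A$.

Let $T = \widetilde R \mathbin{\widehat\otimes}_{\bar k} \widetilde R$, a
complete local ring of dimension~$2h$, and let
$\Delta = \langle\xx-\yy\rangle$ be the kernel of $T \to \widetilde R$.
If $M$ and~$N$ are $\mm$-torsion $\widetilde A$-modules, then
$M \otimes_{\bar k} N$ is a $T_\infty$-module.  By Lemma~\ref{l:diag} and
Corollary~\ref{c:noeth},
\[
  \Tor_i^{\widetilde A}(M,N) \cong
  \Tor_i^{T_\infty}\bigl(T_\infty/\sqrt{\Delta T_\infty},\,
  M \otimes_{\bar k} N\bigr) = 0
  \quad\text{for } i > \cd(\Delta,T).
\]
Grothendieck's vanishing theorem gives $\cd(\Delta,T) \leq 2h$.

The Hartshorne--Lichtenbaum theorem \cite[Theorem~8.2.1]{BrS} says that
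equality requires a prime~$\mathfrak P$ with $\dim T/\mathfrak P = 2h$
and $\dim T/(\mathfrak P + \Delta) = 0$.  A completed tensor product of
complete local domains with residue field~$\bar k$ is a domain
\cite[7.5.7]{EGA}.  Hence
$T/\mathfrak P = (\widetilde R/\pp_1) \mathbin{\widehat\otimes}
(\widetilde R/\pp_2)$ for minimal primes $\pp_1,\pp_2$ of dimension~$h$,
and $T/(\mathfrak P + \Delta) = \widetilde R/(\pp_1+\pp_2)$.  Thus
$\cd(\Delta,T) \leq 2h-1$ unless $R$ is pinched.  This proves the upper
bound and the ``only if'' assertion.

Conversely, let $R$ be local and pinched of dimension~$d$.  Put
$A_j = (\widetilde R/\pp_j)_\infty$.  By Corollary~\ref{c:noeth},
$\fd_{A_j} \bar k = d$, so $\Tor_d^{A_j}(\bar k,M_j) \neq 0$ for some
$A_j$-module~$M_j$.  Since
$\bar k \tL M_j \simeq \bar k \tL \RG_\mm M_j$ and $d$ is the top
possible degree, $M_j$ can be replaced by its $\mm$-torsion submodule.
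The kernels of $\widetilde A \to A_j$ sum to the maximal ideal by
Lemma~\ref{l:open}(2).  Lemma~\ref{l:two} now gives
$\Tor_{2d}^{\widetilde A}(M_1,M_2) \neq 0$.

It remains to descend to~$A$, whose residue field is $k' = k_\infty$.  For
all~$n$ one has
$\widetilde A/\mm^n\widetilde A = \bar k \otimes_{k'} A/\mm^nA$.  Hence
$\widetilde A \otimes_A M_2 = \bar k \otimes_{k'} M_2$.  The ring
$E = \bar k \otimes_{k'} \bar k$ acts on this module, and tensoring
over~$E$ with~$\bar k$ recovers~$M_2$.  As $\bar k/k'$ is separable
algebraic, $\bar k$ is flat over~$E$.  Therefore
\[
  \Tor_{2d}^{\widetilde A}(M_1,M_2) \cong
  \Tor_{2d}^{A}(M_1,M_2) \otimes_E \bar k,
\]
and so $\Tor_{2d}^A(M_1,M_2) \neq 0$.
\end{proof}

\section{Global dimension \texorpdfstring{$2d+1$}{2d+1}}

\begin{lemma}\label{l:pd}
Let $M$ be a module over a local ring~$A$ with residue field~$k$.  If
$\fd_A M = c \geq 1$ and $\Tor_c^A(k,M) = 0$, then $M$ has projective
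dimension at least~$c+1$.
\end{lemma}
\begin{proof}
Otherwise $M$ has a free resolution of length~$c$, since projective
$A$-modules are free.  Its last differential
$\partial: F_c \to F_{c-1}$ is injective modulo the maximal ideal.  The
restriction of~$\partial$ to the span of finitely many basis vectors is
therefore split injective.  So $\coker\partial$ is a filtered colimit of
projective modules, hence flat, and $\fd_A M \leq c-1$.
\end{proof}

\begin{lemma}[Jensen \cite{Je}]\label{l:countable}
If every ideal of~$A$ is countably generated, then
$\gldim A \leq \fldim A + 1$.
\end{lemma}
\begin{proof}
Submodules of countably generated modules are countably generated, so
each cyclic module has a resolution by countably generated free modules.
Its syzygy in degree $\fldim A$ is flat and countably presented.  Such a
module is the colimit of a sequence of finitely generated free modules,
so it has projective dimension at most~$1$.  Global dimension is detected
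on cyclic modules.
\end{proof}

\begin{thm}\label{t:gl}
If $R$ is noetherian of finite dimension $d \geq 1$, then
\[
  \gldim R_\infty = \fldim R_\infty + 1.
\]
In particular $\gldim R_\infty \leq 2d+1$, with equality if and only if
$R_\pp$ is pinched for some prime~$\pp$ of height~$d$.
\end{thm}
\begin{proof}
The ring $R_\infty$ is a countable union of noetherian subrings, so
Lemma~\ref{l:countable} applies.

For the reverse inequality, set $c = \fldim R_\infty \geq d$.  Choose a
prime~$\pp$ such that $A = (R_\pp)_\infty$ has flat dimension~$c$.  Its
residue field~$k$ has flat dimension $h = \dim R_\pp \leq c$.  If
$h < c$, let $M$ be any $A$-module of flat dimension~$c$.  If $h = c$,
let $M = k$, and recall that $k \tL_A k \simeq k$.  In both cases
$\Tor_c^A(k,M) = 0$, so $\gldim R_\infty \geq \gldim A \geq c+1$ by
Lemma~\ref{l:pd}.  The last claim follows from Theorem~\ref{t:2d}.
\end{proof}

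\begin{example}
Identifying two rational points of affine $d$-space produces a domain
with a pinched local ring.  Gabber's estimate $2d+1$ is therefore
attained by affine domains in every dimension $d \geq 1$.  The rings in
Example~\ref{e:veronese} have perfect closures of global dimension~$d+s$.
\end{example}

\section{Absolute integral closures}

The lower bound for~$R^+$ comes from a fractional ideal that fails to be
invertible only by the residue field.

\begin{prop}\label{p:lower}
Let $(A,\mm,k)$ be a perfect local domain in which $\mm$ is the radical of
the ideal generated by a regular sequence $\xx = x_1,\dots,x_d$ with
$d \geq 2$.  Suppose that $J$ and~$J'$ are $A$-submodules of the fraction
field satisfying
\[
  J = (A:J'), \qquad J' = (A:J), \qquad JJ' = \mm.
\]
Then $\fldim A \geq 2d-1$.
\end{prop}
\begin{proof}
Each $f \in \mm$ can be written $f = \sum g_ih_i$ with $g_i \in J$ and
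$h_i \in J'$.  Multiplication by~$f$ on~$J$ therefore factors through a
finitely generated free module, and likewise on~$J'$.  So $\mm$ kills
$H_i(\xx;J)$, $H_i(\xx;J')$, and $\Tor_i^A(J,J')$ for $i > 0$.  It also
kills the kernel of $J \otimes J' \to A$, because
$gh(a \otimes b) = g \otimes hab$ for $g,a \in J$ and $h,b \in J'$.

Let $K$ be the Koszul complex on~$\xx$, and put $M = J/\xx J$ and
$M' = J'/\xx J'$.  Since $J \cong \Hom_A(J',A)$, the element $x_1$ acts
injectively on~$J$ and $x_2$ acts injectively on $J/x_1J$.  The homology
of the fiber~$G$ of $K \otimes J \to M$ thus consists of $k$-vector spaces
in degrees $1,\dots,d-2$.  The same is true of the fiber~$G'$ of
$K \otimes J' \to M'$.

By Lemma~\ref{l:open}, $\fd_A k \leq d$ and $k \tL_A k \simeq k$.  Hence
$G \tL M'$, $M \tL G'$, and $G \tL G'$ have no homology above
degree~$2d-2$.  With $C = J \tL_A J'$, it follows that
\begin{equation}\label{eq:inj}
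  H_n(K \otimes K \otimes C) \longrightarrow \Tor_n^A(M,M')
  \quad\text{is injective for } n \geq 2d-1.
\end{equation}

Suppose $\fldim A \leq 2d-2$.  Then the cone~$Q$ of $C \to A$ is bounded.
Its homology is killed by~$\mm$, and $H_0(Q) = k$.  Let $j \geq 0$ be the
top degree in which $Q$ has homology.  Then
$H_{d+j}(K \otimes Q) \cong H_j(Q) \neq 0$, while $H_{d+j}(K) = 0$.  So
$H_{d+j-1}(K \otimes C) \neq 0$.

Finally, $K \otimes K$ is isomorphic to the Koszul complex on
$\xx,0,\dots,0$, which has the $d$-fold shift of~$K$ as a direct summand.
Therefore $H_{2d+j-1}(K \otimes K \otimes C) \neq 0$.
By~\eqref{eq:inj} this contradicts $\fldim A \leq 2d-2$.
\end{proof}

For a divisorial fractional ideal~$\fa$ of a normal domain, write
$\fa^{(n)}$ for its $n$th reflexive power, $n \in \mathbb{Z}$.

\begin{lemma}\label{l:cone}
Let $k$ be a field that is not algebraic over~$\FF_p$, and let
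$d \geq 2$.  Over some finite extension of~$k$ there is a normal graded
domain~$S$ of dimension~$d$ with a divisorial fractional ideal~$\fa$ such
that
\begin{enumerate}
\item
$\fa$ has infinite order in the class group of the local ring at the
vertex, and
\item
$\fa^{(n)}\fa^{(-n)} \supseteq S_{\geq 2}$ for all~$n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be an elliptic curve over~$\FF_p$ with origin~$o$.  After a finite
extension of~$k$, it has a $k$-point~$z$ that is not algebraic
over~$\FF_p$, and such a point has infinite order.  On
$Y = E \times \PP^{d-2}$, let
$L = \mathcal{O}_E(3o) \boxtimes \mathcal{O}(1)$, and let $\cL$ be the
pullback of $\mathcal{O}_E(z-o)$.  Set
\[
  S = \bigoplus_{j \geq 0} H^0(Y,L^j), \qquad
  \fa \cong \bigoplus_j H^0(Y,\cL \otimes L^j).
\]
Then $\fa^{(n)} \cong \bigoplus_j H^0(Y,\cL^n \otimes L^j)$.  If this
graded module is free at the vertex, then it is free, so $\cL^n$ is a
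power of~$L$.  That forces $n = 0$, which proves~(1).

For two line bundles of degree at least~$3$ on an elliptic curve,
multiplication of global sections is surjective \cite[Theorem~6]{Mu}.  By
the K\"unneth formula,
\[
  H^0(Y,\cL^n \otimes L^a) \otimes H^0(Y,\cL^{-n} \otimes L^b)
  \longrightarrow H^0(Y,L^{a+b})
\]
is surjective for all $a,b \geq 1$.  This proves~(2).
\end{proof}

\begin{thm}\label{t:plus}
Let $R$ be a domain of dimension $d \geq 2$ that is finitely generated
over a field~$k$ of characteristic~$p$, or is complete local of
characteristic~$p$ with perfect residue field~$k$.  Then
\[
  2d-2 \leq \fldim R^+ \leq 2d-1.
\]
If $k$ is not algebraic over~$\FF_p$, then $\fldim R^+ = 2d-1$.
\end{thm}
\begin{proof}
By Noether normalization or Cohen's structure theorem, $R^+$ is the
absolute integral closure of $\bar k[x_1,\dots,x_d]$ or of
$k[[x_1,\dots,x_d]]$.  In the first case, replace $k$ by~$\bar k$.

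\emph{The upper bound.}
The ring $R^+$ is the filtered union of the rings $S_\infty$, where $S$
runs over finite normal extensions of the polynomial or power series
ring.  The localization of~$S$ at a prime of height~$d$ is excellent and
normal with perfect residue field.  The associated ring~$\widetilde S$ is
the completion of a strict henselization, so it is a normal domain.  Thus
no such localization is pinched, and $\fldim S_\infty \leq 2d-1$ by
Theorem~\ref{t:2d}.  The bound passes to~$R^+$ because
$\Tor_i^{R^+}(M,N) = \varinjlim_S \Tor_i^{S_\infty}(M,N)$.

\emph{Setup for the lower bounds.}
Let $S$ be any normal graded domain of dimension~$d$, finitely generated
over a finite extension of~$k$.  Let $S_1$ be its henselization at the
vertex in the affine case, and its completion at the vertex in the
complete case.  Put $A = S_1^+$.  In the affine case $A$ is the
localization of $S^+ \cong R^+$ at a maximal ideal.  In the complete case
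$A \cong R^+$.  Either way it suffices to bound $\fldim A$ from below.

The ring $A$ is a perfect local domain; call its maximal ideal~$\mm$.
Hochster and Huneke proved that every system of parameters of an
excellent local domain of characteristic~$p$ is a regular sequence on its
absolute integral closure~\cite{HH}.  In particular this holds for
$S_1$ and~$A$.

\emph{The bound $2d-2$.}
Let $S$ be the coordinate ring of the $2 \times (d-1)$ matrices of rank at
most~$1$.  The two rows generate primes $\pp_1,\pp_2$ whose sum is the
graded maximal ideal, and each $S/\pp_j$ is a polynomial ring in $d-1$
variables.  Choose a prime~$I_j$ of~$A$ over $\pp_jS_1$.  Then $I_1+I_2$
is radical by Lemma~\ref{l:open}(2), so it equals~$\mm$.

The quotient $A_j = A/I_j$ is the absolute integral closure of
$S_1/\pp_jS_1$.  Let $M_j$ be the quotient of~$A_j$ by a system of
parameters of that ring.  It is resolved by a Koszul complex, so
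$\Tor_{d-1}^{A_j}(A/\mm,M_j) \neq 0$.  Lemma~\ref{l:two} gives
$\Tor_{2d-2}^A(M_1,M_2) \neq 0$.

\emph{The bound $2d-1$.}
Now take $S$ and~$\fa$ from Lemma~\ref{l:cone}.  With $q$ running over the
powers of~$p$, define submodules of the fraction field of~$A$ by
\[
  J_0 = \sum_q \bigl(\fa^{(q)}\bigr)^{1/q} A, \qquad
  J_0' = \sum_q \bigl(\fa^{(-q)}\bigr)^{1/q} A.
\]
Both sums are increasing unions, so $J_0J_0' \subseteq A$.  By
Lemma~\ref{l:cone}(2), $J_0J_0'$ contains the $q$th roots of all elements
of~$S_{\geq 2}$.  These roots generate~$\mm$ by Lemma~\ref{l:open}(1).
Set $J' = (A:J_0)$ and $J = (A:J')$.  Then $J' = (A:J)$ and
$\mm \subseteq JJ' \subseteq A$.

Suppose $JJ' = A$.  Since $A$ is local, there is $g \in J$ with
$g^{-1} \in J'$.  Then $\fa \subseteq gA$ and
$\fa^{(-1)} \subseteq g^{-1}A$.  Let $S_2$ be the normalization of~$S_1$
in the finite field extension generated by~$g$.  The valuation~$v$ at a
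height one prime of~$S_2$ lies over a height one prime of~$S_1$, where
$\fa$ is principal.  The two inclusions therefore force $v(g) = v(\fa)$.
So the divisor of~$\fa$ pulls back to the divisor of~$g$.

Taking norms shows that $\fa S_1$ has finite order in the class group
of~$S_1$.  By faithful flatness, $\fa$ has finite order in the class group
of the local ring of~$S$ at the vertex.  This contradicts
Lemma~\ref{l:cone}(1).  Hence $JJ' = \mm$, and
Proposition~\ref{p:lower} gives $\fldim A \geq 2d-1$.
\end{proof}

\begin{cor}\label{c:plus}
Let $R$ be a domain of dimension $d \geq 2$ that is finitely generated
over a countable field of characteristic~$p$ not algebraic over~$\FF_p$.
Then $\gldim R^+ = 2d$.
\end{cor}
\begin{proof}
The ring $R^+$ is countable, so Lemma~\ref{l:countable} gives
$\gldim R^+ \leq 2d$.  The localization~$A$ in the last part of the proof
of Theorem~\ref{t:plus} has a module of flat dimension $2d-1$, while its
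residue field has flat dimension at most $d < 2d-1$.  Apply
Lemma~\ref{l:pd}.
\end{proof}

\begin{remark}
Two questions are not decided here.  Over a field algebraic over~$\FF_p$,
every point of an elliptic curve is torsion, so the construction in
Lemma~\ref{l:cone} fails; the proof above does not choose between $2d-2$
and~$2d-1$ in that case.  It is also not determined whether the
inequality in Theorem~\ref{t:affine} is an equality for rings without a
finite regular cover.
\end{remark}

\end{document}
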